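\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Leb}{\mathcal L}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[A short proof of the absence of anomalous dissipation]{A short Lagrangian proof of the absence of anomalous dissipation for random autonomous fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bagnara, Boutros, De Lellis and Mayboroda showed that two classes of random autonomous divergence-free fields almost surely have the DiPerna--Lions renormalization property, and hence no anomalous dissipation. These are continuous fields on $\T^2$, and fields of Clebsch type on $\T^d$ with H\"older exponent above $\frac18$. We give a short, self-contained proof under the same hypotheses. It does not use the Alberti--Bianchini--Crippa uniqueness theorem, the structure theory of level sets, or Hausdorff dimension. Instead we count how often two trajectories visit each point, and use that the graph $K_{3,3}$ is not planar. The exponent $\frac18$ comes from a single first-moment bound.
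\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A scalar carried by a turbulent flow is expected to lose variance at a rate that stays positive as the diffusivity tends to zero. The usual model is
\begin{equation}\label{e:parabolic}
\partial_t\theta^\varepsilon+v\cdot\nabla\theta^\varepsilon=\varepsilon\Delta\theta^\varepsilon,\qquad \theta^\varepsilon_0=\theta_{in},
\end{equation}
on $[0,T]\times\T^d$, where $\T^d=\R^d/\mathbb Z^d$ and $\theta^\varepsilon_t=\theta^\varepsilon(t,\cdot)$. In this note $v$ is always continuous, autonomous and divergence-free.

\begin{definition}
The field $v$ \emph{allows a dissipation anomaly} if, for some $\theta_{in}\in L^\infty(\T^d)$, the bounded solutions of \eqref{e:parabolic} satisfy
\[
\limsup_{\varepsilon\downarrow0}\ \varepsilon\int_0^T\!\!\int_{\T^d}|\nabla\theta^\varepsilon|^2\,dx\,dt>0 .
\]
\end{definition}

Bagnara, Boutros, De Lellis and Mayboroda \cite{BBDM} proved that this almost never happens for two natural classes of random fields. Our purpose is to give a simpler proof of their results, which we now state.

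\begin{theorem}[Two-dimensional case]\label{t:2}
Let $\PP$ be a probability measure on the continuous divergence-free fields on $\T^2$ such that $\PP(v(x)=0)=0$ for a.e.\ $x$. Then almost surely $v$ has the DiPerna--Lions renormalization property (Definition \ref{d:ren}). Almost surely it also has no dissipation anomaly, no anomalous regularization and no Richardson dispersion, and it violates Yaglom's law, in the sense of Propositions \ref{p:diss}--\ref{p:Yaglom}.
\end{theorem}

In higher dimensions the field is built from a $C^1$ map $\phi=(\phi_1,\dots,\phi_{d-1})$ by the rule
\begin{equation}\label{e:field}
v\cdot\xi=\det(\nabla\phi_1,\dots,\nabla\phi_{d-1},\xi)\qquad\forall\xi\in\R^d .
\end{equation}
Thus $v=\nabla^\perp\phi$ if $d=2$, and $v=\nabla\phi_1\times\nabla\phi_2$ if $d=3$. In general $v$ is the Hodge dual of $d\phi_1\wedge\dots\wedge d\phi_{d-1}$, up to a sign which can be absorbed in $\phi_1$. For random maps $\phi:\T^d\to\R^m$ the nondegeneracy assumption is
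\begin{equation}\label{e:small-ball}
\PP(|D\phi(x)-M|\le r)\le C_0\,r^{md}\qquad\forall x\in\T^d,\ M\in\R^{m\times d},\ r>0 .
\end{equation}

\begin{theorem}[Higher-dimensional case]\label{t:d}
Let $d\ge3$ and let $\PP$ be a probability measure on $C(\T^d,\R^{d-1})$. Assume that $\phi\in C^{1,\alpha}$ almost surely for some $\alpha>\frac18$, and that \eqref{e:small-ball} holds with $m=d-1$. Then the field \eqref{e:field} almost surely satisfies all the conclusions of Theorem \ref{t:2}.
\end{theorem}

These are Theorems 1.2, 1.4 and 2.4 of \cite{BBDM}. The probabilistic Morse--Sard theorem of that paper, Theorem 1.5, comes out of the same argument.

\begin{theorem}\label{t:Sard}
Let $1\le j\le d-1$ and let $\PP$ be a probability measure on $C(\T^d,\R^{d-j})$. Assume that $\phi\in C^{1,\alpha}$ almost surely for some $\alpha>\frac j{j+2}$, and that \eqref{e:small-ball} holds with $m=d-j$. Then almost surely $\phi^{-1}(y)$ is a $j$-dimensional $C^1$ submanifold for a.e.\ $y$.
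\end{theorem}

The idea is as follows. A bounded solution of the transport equation is a superposition of trajectories which spend zero time in the null set $\{v=0\}$. For such a trajectory, the elapsed time and the displacement depend only on how often it visits each point. So if two of them separate, each must visit some point more often than the other does. This produces a three-armed figure, which we call a fork, in a level set of $\phi$. Since $K_{3,3}$ is not planar, almost no level set contains one.

\subsection{Context of the proof}
In \cite{BBDM} renormalization is deduced from the uniqueness theorem of Alberti, Bianchini and Crippa \cite{ABC14}, which carries most of the difficulty. That theorem rests on the structure theory of level sets in \cite{ABC13}. Its proof disintegrates the equation on the level sets, splits it again on their connected components, parametrizes these as simple curves, and solves a one-dimensional uniqueness problem. Gusev and Korobkov \cite{GK} gave another proof in the plane, valid for $L^2$ fields, which decomposes the stream function into monotone pieces. For $d\ge3$ the argument of \cite{BBDM} also needs two Hausdorff dimension estimates.

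The proof below has none of these steps, and it treats all dimensions at once. We never determine what a level set looks like, and we never restrict the equation to one. The saving is possible because we only consider continuous fields and only seek a sufficient condition, whereas \cite{ABC14,GK} characterize uniqueness for much rougher fields.

Several ideas are borrowed.
\begin{itemize}
\item That triods in level sets are the obstruction, and that they can be excluded where $\rank D\phi\ge d-2$, is due to \cite{ABC13,ABC14}. Lemma \ref{l:planar} is a version of this fact, and its proof adapts a folklore proof of Moore's triod theorem \cite{Moore}.
\item Using the stream function as a coordinate away from the zeros of $v$ goes back at least to Bouchut and Desvillettes \cite{BD}; see also \cite{Hauray}.
\item Lemma \ref{l:super} is a special case of Ambrosio's superposition principle \cite[Theorem 3.2]{Ambrosio}, with the usual proof. The principle was combined with level sets, for planar $BV$ fields, in \cite{BBG}. Passing from uniqueness of trajectories to renormalization is standard; see \cite[Proposition 11.3]{CHR} for a recent instance.
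\item Lemma \ref{l:prob} uses the same two observations on small cubes as \cite[Lemmas 2.6 and 2.7]{BBDM}, but multiplies them at a single scale.
\end{itemize}
The ingredient that we have not seen elsewhere is the counting argument of Lemma \ref{l:branch}, which replaces both the structure theory and the disintegration.

Besides basic measure theory and calculus, Section \ref{s:main} takes three classical facts for granted. The first is the area formula for $C^1$ curves. The second is Blaschke's theorem that the continua (nonempty compact connected sets) in a compact metric space form a compact set for the Hausdorff distance. The third is that a finite plane graph has no $K_{3,3}$ minor.

\section{Reduction to the absence of forks}\label{s:main}

\subsection{The DiPerna--Lions property}
We write $|A|$ or $\Leb^d(A)$ for Lebesgue measure. A bounded function $\theta$ is a \emph{weak solution} of the transport equation with datum $\theta_{in}$ if
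\begin{equation}\label{e:weak}
\int_0^T\!\!\int_{\T^d}\theta\,(\partial_t\varphi+v\cdot\nabla\varphi)\,dx\,dt=-\int_{\T^d}\theta_{in}\,\varphi(0,\cdot)\,dx\qquad\forall\varphi\in C^1_c([0,T)\times\T^d).
\end{equation}
As usual, we take a Borel representative for which $t\mapsto\theta_t$ is weakly-$*$ continuous on $[0,T]$ and $\theta_0=\theta_{in}$.

\begin{definition}[\cite{DL}]\label{d:ren}
The field $v$ has the \emph{renormalization property} if, for every $T>0$, every bounded weak solution $\theta$ and every $\beta\in C^1(\R)$, the function $\beta(\theta)$ is a weak solution with datum $\beta(\theta_{in})$.
\end{definition}

\subsection{A deterministic criterion and the proofs of the main theorems}
Let $d\ge2$, let $\phi\in C^1(\R^d,\R^{d-1})$ have periodic differential, and let $v$ be given by \eqref{e:field}. This field is periodic and continuous. It is divergence-free by Piola's identity and $C^1$ approximation. Set
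\[
Z:=\{v=0\}=\{\rank D\phi\le d-2\},\qquad Y:=\{\rank D\phi\le d-3\}.
\]
Note that $Y$ is empty when $d=2$. A \emph{trajectory} is a $C^1$ solution of $\dot\gamma=v(\gamma)$ on a compact interval.

\begin{theorem}\label{t:det}
Assume $|Z|=0$ and $|\phi(Y)|=0$. Then for every $T>0$ there is a Borel map $X:[0,T]\times\T^d\to\T^d$ such that:
\begin{itemize}
\item[(i)] for a.e.\ $x$ the curve $t\mapsto X_t(x)$ is a trajectory starting at $x$, and every $X_t$ preserves $\Leb^d$;
\item[(ii)] every bounded weak solution satisfies $\theta_t\circ X_t=\theta_{in}$ a.e., for each $t\in[0,T]$.
\end{itemize}
Moreover, $v$ has the renormalization property, bounded weak solutions are unique, and $X$ is the unique regular Lagrangian flow of $v$.
\end{theorem}

The hypothesis on $Y$ is checked with the following lemma.

\begin{lemma}\label{l:prob}
Let $0\le k<m\le d$ and $0<\alpha\le1$. Let $\phi\in C^{1,\alpha}(\T^d,\R^m)$ be a random map satisfying \eqref{e:small-ball}. If
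\[
\alpha\,(m-k)(d-k+1)>d-m,
\]
then $\phi(\{\rank D\phi\le k\})$ is almost surely a null set.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{t:2}, \ref{t:d} and \ref{t:Sard}]
In Theorem \ref{t:2}, the lift of $v$ to $\R^2$ has a $C^1$ stream function $\phi$, whatever the mean of $v$. Fubini's theorem gives $|Z|=0$ almost surely, and $Y$ is empty.

In Theorem \ref{t:d}, the law of $D\phi(x)$ is absolutely continuous by \eqref{e:small-ball}. So $v(x)\ne0$ almost surely for each $x$, and again $|Z|=0$ almost surely. For $m=d-1$ and $k=d-3$ the condition of Lemma \ref{l:prob} reads $8\alpha>1$, so $|\phi(Y)|=0$ almost surely.

In both cases Theorem \ref{t:det} applies, and the remaining conclusions are derived from it in Section \ref{s:cons}.

For Theorem \ref{t:Sard} take $m=d-j$ and $k=m-1$. The condition reads $(j+2)\alpha>j$, and the lemma says that almost surely a.e.\ value of $\phi$ is regular.
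\end{proof}

\subsection{Absence of branching}
Since $v\cdot\nabla\phi_i=0$, the map $\phi$ is constant on each trajectory. If $v_k(p)\neq0$, then $(\phi,x_k)$ has Jacobian $v_k(p)$ at $p$, so it is a $C^1$ chart near $p$. This has two consequences.
\begin{itemize}
\item[(R1)] If $E\subset\R^{d-1}$ is null, so is $\phi^{-1}(E)\setminus Z$.
\item[(R2)] If two trajectories on the same interval agree at one time, and one of them avoids $Z$, then they coincide.
\end{itemize}
Indeed, in the chart the ODE on a given level becomes $\dot u=g(u)$ with $g$ continuous and nonzero, and this is solved uniquely by separation of variables. So in (R2) the set of times of agreement is open as well as closed.

A trajectory may well reach $Z$, and it can then rest there. The next definition excludes resting.

\begin{definition}
A trajectory $\gamma$ is \emph{admissible} if the set of times $\gamma^{-1}(Z)$ is null.
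\end{definition}

\begin{proposition}\label{p:unique}
Assume $|Z|=0$ and $|\phi(Y)|=0$. There is a Borel null set $N$ such that two admissible trajectories on $[0,T]$ coincide whenever they are at the same point outside $N$ at the same time.
\end{proposition}

The proof combines two lemmas about the following notion.

\begin{definition}
A \emph{fork} consists of three continuous paths with a common starting point, none of which contains the final point of another.
\end{definition}

The paths need not be injective, and they may overlap.

\begin{lemma}\label{l:branch}
Let $\gamma_1,\gamma_2:[s,t]\to\R^d$ be admissible trajectories with $\gamma_1(s)=\gamma_2(s)\notin Z$ and $\gamma_1(t)\ne\gamma_2(t)$. Then the union of their images contains a fork.
\end{lemma}

\begin{lemma}\label{l:planar}
Every point of $\R^d\setminus Y$ has an open neighbourhood $U$ such that, for a.e.\ $y\in\R^{d-1}$, the set $U\cap\phi^{-1}(y)$ contains no fork.
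\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:unique}]
Cover $\R^d\setminus Y$ by countably many sets $U_n$ as in Lemma \ref{l:planar}. Let $E$ be a Borel null set containing $\phi(Y)$ and the exceptional values of every $U_n$. By (R1), the set $N:=Z\cup\phi^{-1}(E)$ is null.

Suppose that $\gamma_1(t_0)=\gamma_2(t_0)=x\notin N$ and that the curves differ at some later time. Let $\tau$ be the infimum of such times. Both curves lie in the level $y=\phi(x)\notin E$, which misses $Y$. So the point $\gamma_1(\tau)=\gamma_2(\tau)$ belongs to some $U_n$.

There are times $t>\tau$ arbitrarily close to $\tau$ with $\gamma_1(t)\ne\gamma_2(t)$. There are also times $s\in[t_0,\tau]$ arbitrarily close to $\tau$ with $\gamma_1(s)\notin Z$: use admissibility if $\tau>t_0$, and take $s=t_0$ otherwise. Choose them so that both curves stay in $U_n$ on $[s,t]$. Lemma \ref{l:branch} then gives a fork in $U_n\cap\phi^{-1}(y)$, contradicting $y\notin E$.

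For times before $t_0$, replace $\phi_1$ by $-\phi_1$. This reverses $v$ and leaves the level sets unchanged.
\end{proof}

Replacing $N$ by $N+\mathbb Z^d$ and lifting curves, we see that the proposition also holds on $\T^d$.

\subsection{Proof of the branching lemma (Lemma \ref{l:branch})}\

\medskip
{\bf Step 1.} For $p\notin Z$ let $n_i(p)$ be the number of times $\gamma_i$ visits $p$. It is finite, because $\dot\gamma_i\ne0$ at each visit. Since $|\dot\gamma_i|=|v(\gamma_i)|$ and $\gamma_i$ is admissible, the area formula gives
\begin{equation}\label{e:area}
\int_s^t f(\gamma_i(r))\,dr=\int_{\R^d\setminus Z}\frac{f\,n_i}{|v|}\,d\mathcal H^1
\end{equation}
for every bounded Borel function $f$.

Suppose that $n_1\le n_2$ everywhere. For $f=1$ the left side of \eqref{e:area} equals $t-s$ for both curves, so $n_1=n_2$ holds $\mathcal H^1$-a.e. Taking $f=v$ then gives $\gamma_1(t)=\gamma_2(t)$, which is false. The same applies to $n_2\le n_1$. Hence there are points $b,c\notin Z$ with
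\begin{equation}\label{e:bc}
n_1(b)>n_2(b),\qquad n_2(c)>n_1(c).
\end{equation}

\medskip
{\bf Step 2.} Let $a=\gamma_1(s)$ and $F=\{a,b,c\}$. List the points of $F$ visited by $\gamma_i$, in chronological order and with repetitions. We get two finite words, both starting with $a$. By \eqref{e:bc}, neither is an initial segment of the other. So at the first position where they differ, a common letter $p$ is followed by two different letters $q_1$ and $q_2$. Shifting time in the corresponding pieces of $\gamma_1$ and $\gamma_2$, we obtain trajectories $\sigma_i:[0,t_i]\to\R^d$ with
\begin{equation}\label{e:pieces}
\sigma_i(0)=p,\qquad\sigma_i(t_i)=q_i,\qquad\sigma_i(r)\notin F\quad\text{for }0<r<t_i .
\end{equation}

\medskip
{\bf Step 3.} Since $p\notin Z$, by (R2) there is $\delta>0$ with $2\delta<\min(t_1,t_2)$ such that $\sigma_1$ and $\sigma_2$ agree and avoid $Z$ on $[0,2\delta]$. Put $q_0:=\sigma_1(\delta)$. Neither curve returns to $q_0$. Indeed, if $\sigma_i(r)=q_0$ with $r>\delta$, then (R2), used backward in time, gives $\sigma_i(r-\delta)=p$, contrary to \eqref{e:pieces}.

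Now start at $\sigma_1(2\delta)=\sigma_2(2\delta)$, and follow $\sigma_1$ backward to $q_0$, $\sigma_1$ forward to $q_1$, and $\sigma_2$ forward to $q_2$. The first path avoids $F$. The other two avoid $q_0$ and meet $F$ only at their final points, which are distinct. So the three paths form a fork.\qed

\subsection{Proof of the planar lemma (Lemma \ref{l:planar})}
Let $\mathcal B=(B_0,B_1,B_2)$ be a triple of disjoint closed discs in $\R^2$. Say that a planar continuum \emph{touches} $\mathcal B$ if it meets all three discs but none of their interiors.

\medskip
{\bf Step 1.} We claim that three pairwise disjoint continua $K_0,K_1,K_2$ cannot all touch $\mathcal B$. Suppose they do. Let $R_{ij}$ be a radius of $B_i$ ending at a point $p_{ij}\in K_j$; it misses the other two continua. For small $\delta$, the open $\delta$-neighbourhoods $V_j$ of the $K_j$ are disjoint, and $V_j$ misses $R_{il}$ whenever $l\ne j$. Being open and connected, $V_j$ contains a polygonal path through $p_{0j},p_{1j},p_{2j}$.

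These three paths and the nine radii form a finite plane graph. Removing the centres of the discs leaves three disjoint connected pieces, each adjacent to all three centres. This is a $K_{3,3}$ minor, which is impossible.

\medskip
{\bf Step 2.} Fix a point outside $Y$. After relabelling, the gradients of the components of $\phi':=(\phi_1,\dots,\phi_{d-2})$ are independent there. By the inverse function theorem, there are an open ball $U$ around the point and a projection $\pi:\R^d\to\R^2$ onto two coordinates such that $(\phi',\pi)$ is injective on $\overline U$. (If $d=2$, then $\phi'$ is absent and $\pi$ is the identity.)

Let $E_{\mathcal B}$ be the set of $y$ for which $\overline U\cap\phi^{-1}(y)$ contains a continuum $K$ such that $\pi(K)$ touches $\mathcal B$. These conditions pass to Hausdorff limits, so $E_{\mathcal B}$ is compact by Blaschke's theorem. The map $\pi$ is injective on each set $\overline U\cap\{\phi'=y'\}$. Hence distinct points of $E_{\mathcal B}$ on the line $\{y'\}\times\R$ give disjoint planar continua touching $\mathcal B$. By Step 1, each such line contains at most two points of $E_{\mathcal B}$. Fubini's theorem gives $|E_{\mathcal B}|=0$.

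\medskip
{\bf Step 3.} Suppose that $U\cap\phi^{-1}(y)$ contains a fork. Since $\pi$ is injective on this set, the projected paths also form a fork. Around the final point of each projected path choose a closed disc with rational centre and radius. Take the discs so small that they are disjoint and that each misses the other two projected paths. Call this triple $\mathcal B$. Stop each path when its projection first reaches its own disc. The union of the stopped paths shows that $y\in E_{\mathcal B}$. There are only countably many such triples, so the lemma follows.\qed

\subsection{Proof of the criterion (Theorem \ref{t:det})}
Let $\Gamma$ be the compact space of curves $[0,T]\to\T^d$ with Lipschitz constant at most $\|v\|_\infty$, with the uniform distance. Write $e_t(\gamma)=\gamma(t)$.

\begin{lemma}\label{l:super}
Assume $|Z|=0$ and let $\rho\ge1$ be a bounded weak solution. There is a finite measure $\eta$ on $\Gamma$, concentrated on admissible trajectories, such that $(e_t)_\sharp\eta=\rho_t\Leb^d$ for all $t\in[0,T]$.
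\end{lemma}

\begin{proof}
Let $\kappa_\delta\ge0$ be a standard mollifier in space. Set $\rho^\delta=\rho*\kappa_\delta$ and $v^\delta=((\rho v)*\kappa_\delta)/\rho^\delta$. These functions and their spatial derivatives are continuous, and $\partial_t\rho^\delta+\dive(\rho^\delta v^\delta)=0$. So the classical flow of $v^\delta$ carries $\rho^\delta_0\Leb^d$ to $\rho^\delta_t\Leb^d$. Since $v^\delta(t,x)$ is a weighted average of $v$ over $B_\delta(x)$, we have $|v^\delta|\le\|v\|_\infty$ and $v^\delta\to v$ uniformly.

Let $\eta^\delta$ be the image of $\rho_0^\delta\Leb^d$ under the map sending $x$ to the integral curve of $v^\delta$ from $x$. Let $\eta$ be a weak-$*$ limit point of these measures as $\delta\downarrow0$. It has the required marginals. Each curve in its support is a uniform limit of integral curves of the $v^\delta$, hence a trajectory of $v$. Finally,
\[
\int_\Gamma|\gamma^{-1}(Z)|\,d\eta(\gamma)=\int_0^T\!\!\int_Z\rho\,dx\,dt=0.\qedhere
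\]
\end{proof}

Let $\lambda$ be a measure given by the lemma for $\rho\equiv1$. Let $G_t\subset\Gamma$ be the Borel set of admissible trajectories with $\gamma(t)\notin N$. By Proposition \ref{p:unique}, $e_t$ is injective on $G_t$. The measure $\lambda$ is concentrated on a $\sigma$-compact subset of $G_0$, and there $e_0$ has a Borel inverse. We denote this inverse, which is defined for a.e.\ $x$, by $x\mapsto X_\cdot(x)$. It sends $\Leb^d$ to $\lambda$, which proves (i).

Now let $\theta$ be a bounded weak solution. Add a constant to get a solution $\rho\ge1$, and let $\eta$ be given by the lemma. Fix $t$. The measures $\eta$ and $(\rho_t\circ e_t)\lambda$ are both concentrated on $G_t$, and both have image $\rho_t\Leb^d$ under $e_t$. By injectivity, both give mass $\int_{e_t(K)}\rho_t\,dx$ to every compact $K\subset G_t$. Hence they are equal. Comparing the times $t$ and $0$, we get
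\[
(\rho_t\circ e_t)\,\lambda=\eta=(\rho_0\circ e_0)\,\lambda,
\]
which is (ii).

By (i) and (ii), for every $\beta\in C^1(\R)$ and every test function $\varphi$,
\begin{equation}\label{e:renorm}
\begin{aligned}
\int_0^T\!\!\int\beta(\theta)(\partial_t\varphi+v\cdot\nabla\varphi)\,dx\,dt
&=\int\beta(\theta_{in}(x))\int_0^T\frac{d}{dt}\varphi(t,X_t(x))\,dt\,dx\\
&=-\int\beta(\theta_{in})\,\varphi(0,\cdot)\,dx .
\end{aligned}
\end{equation}
This is the renormalization property. Also, (i) and (ii) determine $\theta_t$ from $\theta_{in}$. Lastly, a regular Lagrangian flow is a flow $X'$ with $(X'_t)_\sharp\Leb^d\le C\Leb^d$. Its trajectories are admissible for a.e.\ starting point, by Fubini's theorem, so $X'=X$ a.e.\ by Proposition \ref{p:unique}.\qed

\subsection{Proof of the probabilistic bound (Lemma \ref{l:prob})}
It suffices to work on the event $\Omega_L=\{\|D\phi\|_{C^{0,\alpha}}\le L\}$ for a fixed integer $L$. Constants may depend on $L$, $d$ and $C_0$. Set
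\[
W=\{M\in\R^{m\times d}:\rank M\le k,\ |M|\le L\},\qquad c=(m-k)(d-k).
\]

\medskip
{\bf Step 1.} We claim that
\begin{equation}\label{e:tube}
\PP\big(\dist(D\phi(x),W)\le\delta\big)\le C\delta^{c}\qquad\forall x\in\T^d,\ \delta>0 .
\end{equation}
A matrix in $W$ has $k$ rows of which the others are linear combinations with coefficients in $[-1,1]$. To see this, choose among the rows a basis of the row space spanning maximal volume, and use Cramer's rule. So $W$ lies in finitely many Lipschitz images of a cube of dimension $kd+k(m-k)=md-c$. For $\delta\le1$, its closed $\delta$-neighbourhood is therefore covered by $C\delta^{c-md}$ balls of radius $2\delta$, and \eqref{e:small-ball} gives \eqref{e:tube}. For $\delta>1$ the claim is trivial.

\medskip
{\bf Step 2.} Divide $\T^d$ into $r^{-d}$ cubes $Q$ of side $r=1/n$, with centres $x_Q$. Suppose that $\phi\in\Omega_L$ and that $Q$ contains a point $x$ with $\rank D\phi(x)\le k$. Then
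\begin{equation}\label{e:hit}
\dist(D\phi(x_Q),W)\le Cr^\alpha .
\end{equation}
Moreover $\phi(z)=\phi(x)+D\phi(x)(z-x)+O(r^{1+\alpha})$ for $z\in Q$. So $\phi(Q)$ lies in a box with $k$ sides of length $Cr$ and $m-k$ sides of length $Cr^{1+\alpha}$. Therefore, on $\Omega_L$,
\[
|\phi(\{\rank D\phi\le k\})|\le S_n:=Cr^{m+\alpha(m-k)}\,\#\{Q:\text{\eqref{e:hit} holds}\}.
\]
By \eqref{e:tube},
\[
\EE S_n\le C\,r^{m+\alpha(m-k)}\,r^{-d}\,r^{\alpha c}=C\,r^{\alpha(m-k)(d-k+1)-(d-m)}\longrightarrow0 .
\]
Fatou's lemma gives $\liminf_nS_n=0$ almost surely, which completes the proof.\qed

\section{Consequences of the Lagrangian representation}\label{s:cons}

We now derive the remaining conclusions of Theorems \ref{t:2} and \ref{t:d}, as they are formulated in \cite[Section 3]{BBDM}. The arguments are standard, and the first two follow that paper. Throughout, $v$ and $X$ are as in Theorem \ref{t:det}. From the linear theory of \eqref{e:parabolic} we use the maximum principle, the energy identity and the Feynman--Kac formula.

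\subsection{Anomalous dissipation}

\begin{proposition}\label{p:diss}
For every bounded $\theta_{in}$, the solutions of \eqref{e:parabolic} converge in $C([0,T],L^2)$ to the bounded weak solution $\theta$ of \eqref{e:weak}, and $\varepsilon\int_0^T\|\nabla\theta^\varepsilon_t\|_{L^2}^2\,dt\to0$.
\end{proposition}

\begin{proof}
The $\theta^\varepsilon$ are uniformly bounded, and for smooth $f$ the functions $t\mapsto\int f\theta^\varepsilon_t$ are equi-Lipschitz. So subsequences converge weakly in $L^2$, uniformly in $t$. Every limit solves \eqref{e:weak}, so by uniqueness the whole family converges in this sense to $\theta$. By Theorem \ref{t:det} and the energy identity,
\[
\|\theta_t\|_{L^2}^2=\|\theta_{in}\|_{L^2}^2=\|\theta^\varepsilon_t\|_{L^2}^2+2\varepsilon\int_0^t\|\nabla\theta^\varepsilon_s\|_{L^2}^2\,ds .
\]
Expanding the square, we obtain
\[
\|\theta^\varepsilon_t-\theta_t\|_{L^2}^2+2\varepsilon\int_0^t\|\nabla\theta^\varepsilon_s\|_{L^2}^2\,ds=2\int(\theta_t-\theta^\varepsilon_t)\,\theta_t\,dx .
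\]
The curve $t\mapsto\theta_t$ is weakly continuous with constant norm, so it has compact range in $L^2$. Hence the right side tends to zero uniformly in $t$.
\end{proof}

\subsection{Anomalous regularization}

\begin{proposition}
There is a bounded $\theta_{in}$ such that, for all $t\in[0,T]$ and $\beta>0$, we have $\theta_t\notin C^\beta$ and $\|\theta^\varepsilon_t\|_{C^\beta}\to\infty$ as $\varepsilon\downarrow0$.
\end{proposition}

\begin{proof}
Take $\theta_{in}=\mathbf 1_A$ with $0<|A|<1$. By Theorem \ref{t:det}, $\theta_t$ is the indicator of a set of measure $|A|$, so it has no continuous representative. A $C^\beta$ bound on $\theta_t^\varepsilon$ along a sequence $\varepsilon\downarrow0$ would provide one, by Proposition \ref{p:diss} and the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Richardson dispersion}
Let $X^\varepsilon_t(x)$ solve $dX^\varepsilon_t=v(X^\varepsilon_t)\,dt+\sqrt{2\varepsilon}\,dB_t$ with $X_0^\varepsilon=x$. Here $\EE$ denotes expectation over the Brownian motion $B$. \emph{Weak Richardson dispersion} requires a number $\delta>0$ and a set $A$ of positive measure such that
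\[
\liminf_{\varepsilon\downarrow0}\EE\dist(X^\varepsilon_1(x),X^\varepsilon_1(x'))^2>\delta\qquad\text{for all distinct }x,x'\in A .
\]

\begin{proposition}
For every $t>0$ we have $\int\EE\dist(X^\varepsilon_t(x),X_t(x))^2\,dx\to0$ as $\varepsilon\downarrow0$. In particular, there is no weak Richardson dispersion.
\end{proposition}

\begin{proof}
Let $f(x)=e^{2\pi ix_k}$ and take the complex datum $\theta_{in}=\overline{f\circ X_t}$. By the Feynman--Kac formula, Proposition \ref{p:diss} and Theorem \ref{t:det},
\[
\int\theta_{in}\,\EE f(X^\varepsilon_t)\,dx=\int\theta^\varepsilon_t f\,dx\longrightarrow\int\theta_tf\,dx=\int\theta_{in}\,f(X_t)\,dx=1 .
\]
Since $|f|=1$, this gives $\int\EE|f(X_t^\varepsilon)-f(X_t)|^2\,dx\to0$. Summing over $k$ proves the first claim.

Along a subsequence, $\EE\dist(X^\varepsilon_1(x),X_1(x))^2\to0$ for a.e.\ $x$. Any set of positive measure contains infinitely many such points. By compactness of $\T^d$, two of them satisfy $\dist(X_1(x),X_1(x'))^2<\delta$. This excludes weak Richardson dispersion.
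\end{proof}

\subsection{Yaglom's law}
Write $\delta_hf(x)=f(x+h)-f(x)$. Following \cite{DR,Eyink,BBDM}, consider the spherical averages
\[
S(\theta,v,r)=\int_{\mathbb S^{d-1}}\xi\cdot\delta_{r\xi}v\;|\delta_{r\xi}\theta|^2\,d\xi .
\]
Yaglom's law predicts that $S(\theta,v,r)/r$ has a nonzero limit as $r\downarrow0$.

\begin{proposition}\label{p:Yaglom}
For every bounded weak solution $\theta$, we have $S(\theta,v,r)/r\to0$ in the sense of distributions as $r\downarrow0$.
\end{proposition}

\begin{proof}
The map $(x,h)\mapsto(X_t(x),X_t(x+h)-X_t(x))$ is a measure-preserving flow of the field $(v(x),\delta_hv(x))$ on $\T^{2d}$. The function $|\delta_h\theta_t(x)|^2$ is constant along it. The computation \eqref{e:renorm} therefore gives the K\'arm\'an--Howarth--Monin type identity
\[
\partial_t|\delta_h\theta|^2+\dive_x\big(v\,|\delta_h\theta|^2\big)+\dive_h\big(\delta_hv\,|\delta_h\theta|^2\big)=0
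\]
in the sense of distributions. Testing with $\chi\in C_c^\infty((0,T)\times\T^d)$, we get $\dive_hJ=g$, where
\[
J(h)=\iint\chi\,\delta_hv\,|\delta_h\theta|^2\,dx\,dt,\qquad g(h)=\iint(\partial_t\chi+v\cdot\nabla\chi)\,|\delta_h\theta|^2\,dx\,dt .
\]
Both $J$ and $g$ are continuous, because translations are continuous in $L^2$, and $g(0)=0$. The divergence theorem, justified by mollifying in $h$, yields
\[
r^{d-1}\iint\chi\,S(\theta,v,r)\,dx\,dt=\int_{B_r}g\,dh=o(r^d).\qedhere
\]
\end{proof}

\section{Comments on the hypotheses}

Randomness and H\"older continuity serve only to verify $|Z|=0$ and $|\phi(Y)|=0$. Theorem \ref{t:det} needs just $\phi\in C^1$ with periodic differential, so it covers fields with nonzero mean in every dimension. We make no claim about the sharpness of the exponent $\frac18$.

The assumption $|Z|=0$ can be weakened to the Sard-type condition used in \cite{BBDM}, which \cite{DGG} call the relaxed Sard property. It asks for a Borel null set $E_0\subset\R^{d-1}$ such that $|Z\setminus\phi^{-1}(E_0)|=0$. By (R1), the symmetric difference $D$ of $Z$ and $\phi^{-1}(E_0)$ is then null. Redefine a trajectory to be admissible if it spends zero time in $D+\mathbb Z^d$. On a level in $E_0$, such a trajectory is in $Z$ at almost every time, so it is constant. On any other level it is admissible in the earlier sense. Hence Proposition \ref{p:unique} holds with $N=D\cup(\phi^{-1}(E)\setminus Z)$, and the proof of Theorem \ref{t:det} goes through with the new notion of admissibility.

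The method says nothing about the converse. Pappalettera \cite{Pappalettera} has shown that failure of the weak Sard property does not imply anomalous dissipation, which disproves a conjecture of \cite{BBDM}.

\end{document}
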